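\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\let\le\leqslant
\let\ge\geqslant
\let\m\mathbf
\newcommand\nein{\mathord{\sim}}
\newcommand\no{\mathord{-}}
\newcommand\up{\mathord{\uparrow}}
\newcommand\ld{\backslash}
\newcommand\Rel{\mathbf{Rel}}
\newcommand\Up{\mathbf{Up}}
\newcommand\Cm{\mathbf{Cm}}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}

\title{Involutive PO-Semigroups as Algebras of Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which involutive partially ordered semigroups (ipo-semigroups) are algebras of binary relations under inclusion, composition, and complement-converse. They are the cyclic ones that satisfy $y\le(x/x)y$ and whose set of positive elements is an intersection of self-dual subsemigroups, which we call \emph{cones}. This class is not finitely axiomatizable, but membership is decidable for finite algebras, and its valid inequalities are exactly those of cyclic multiplicative linear logic. If complement-converse may be twisted by a permutation, then the inequality $y\le(x/x)y$ alone is necessary and sufficient, so every ipo-monoid is an algebra of relations. For fully distributive involutive semirings we give finite criteria for both kinds of representation, with joins and meets becoming unions and intersections. We also characterize the ipo-semigroups that embed into the complex algebra of a group, and show that all locally integral ones do.
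\end{abstract}

\section{Introduction}

\emph{Involutive partially ordered semigroups} (\emph{ipo-semigroups}) are ordered semigroups with two mutually inverse antitone operations $\nein$ and $\no$ such that
\[
xy\le z\iff y\cdot\nein z\le\nein x\iff \no z\cdot x\le\no y.\tag{rot}
\]
They are \emph{cyclic} when $\nein$ and $\no$ agree. Those with an identity element, the \emph{ipo-monoids}, are the algebraic models of noncommutative multiplicative linear logic, and the lattice-ordered ones are called \emph{involutive semirings}. A motivating example is the algebra $\Rel(X)$ of all binary relations on a set $X$, with inclusion, composition, and complement-converse. Gil-F\'erez, Jipsen, and Sugimoto~\cite{GJS} showed how the locally integral ipo-semigroups are assembled from integral ones, and their method was extended to many balanced residuated semigroups in~\cite{BGJPS}. These decompositions take their components as given, and they do not apply to $\Rel(X)$ when $|X|>1$. Here we ask how far an arbitrary ipo-semigroup is from being an algebra of relations. We call it \emph{representable} if it embeds into some $\Rel(X)$.

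Our main theorem solves this representation problem. Let $A^+$ be the set of \emph{positive} elements of $\m A$, those $p$ with $x\le px$ for all $x$. A \emph{cone} of a cyclic ipo-semigroup is a subsemigroup that includes $A^+$ and contains exactly one of $a$ and $\nein a$, for each $a$. We prove that $\m A$ is representable if and only if it is cyclic, it satisfies
\[
y\le (x/x)y,\tag{pos}
\]
where $/$ is the residual of the product, and $A^+$ is an intersection of cones (Theorem~\ref{thm:main}). Craig and Robinson~\cite{CR} introduced a more liberal notion, in which complement-converse is composed with a fixed permutation of~$X$. For this notion we prove that (pos) is the only requirement (Theorem~\ref{thm:twisted}). It holds in every ipo-monoid.

We draw three further conclusions. First, cyclic multiplicative linear logic~\cite{Ye} is complete for binary relations (Corollary~\ref{cor:logic}). Second, for involutive semirings in which the lattice is distributive and the product distributes over meets, both representation problems have finite axiomatizations, even when joins and meets must be unions and intersections (Theorem~\ref{thm:lattice}). Third, there is a Cayley theorem: $\m A$ embeds into the complex algebra of a group with a distinguished element if and only if it satisfies (pos) and $ba$ is positive whenever $ab$ is (Theorem~\ref{thm:groups}). This covers all locally integral ipo-semigroups.

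The closest earlier result is the theorem of Andr\'eka and Mikul\'as~\cite{AM} that the Lambek calculus is strongly complete for relational models; see Kuznetsov~\cite{Ku} for the treatment of constants. It represents the product and its residuals, but gives no control over negations. With the full signature of relation algebras, representability is neither finitely axiomatizable~\cite{Mo} nor decidable for finite algebras~\cite{HH01}. It is undecidable already for order, composition, and complement in $X^2$~\cite{Ne}. By contrast, we find that with complement-converse the problem lies in NP. For the lattice-ordered signature, Jipsen and \v{S}emrl~\cite{JS} describe representability by a game. Explicit representations are known for finite and some countable Sugihara chains~\cite{Ma,KM} and, in the twisted sense, for many small algebras~\cite{CJR}, for certain nested sums~\cite{CRM}, and for upset algebras of pregroups~\cite{CRpre}. Our results apply to the uncountable Sugihara chains asked about in~\cite{KM}, and to the three-element algebra left open in~\cite{CR}.

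We build representations step by step, as in~\cite{AM,HH02}. The difficulty is that complement-converse forces a decision about every element at every pair of points. Lemma~\ref{lem:twin} shows that these decisions can always be made coherently, so that the only obstruction is in choosing the first points. Cones play the role that positive cones of right orders play for groups~\cite{Co}.

Section~2 contains the preliminaries, and Section~3 the basic construction. The two representation theorems are proved in Section~4 and extended to involutive semirings in Section~5. Section~6 treats complex algebras of groups. In the last section we specialize to locally integral ipo-semigroups.

\section{Involutive partially ordered semigroups, relations, and upsets}

An \emph{ipo-semigroup} $\m A=(A,\le,\cdot,\nein,\no)$ consists of a nonempty poset, an associative product, and mutually inverse antitone operations satisfying (rot). The second equivalence of (rot) follows from the first. A \emph{homomorphism} is a monotone map preserving the operations, and an \emph{embedding} is a homomorphism that reflects the order.

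We use the following facts from \cite[Section~2]{GJS}. The product has residuals $z/y=\no(y\cdot\nein z)$ and $x\ld z=\nein(\no z\cdot x)$, so it is monotone and distributes over existing joins. The identity $x\ld y=\nein x/\nein y$ holds. An element $p$ satisfies $x\le px$ for all $x$ if and only if it satisfies $x\le xp$ for all $x$. The set $A^+$ of these elements is an upset closed under products, and $A^\sim=\{\nein p:p\in A^+\}$ is a downset.

We write $\sigma x=\nein\nein x$. Three applications of (rot) give $xy\le z\iff\sigma x\cdot\sigma y\le\sigma z$, so $\sigma$ is an automorphism of $\m A$. The formula for $\ld$ then yields
\begin{equation}\label{eq:neg}
\nein(xy)=y\ld\nein x\qquad\text{and}\qquad\nein(y\ld x)=\nein x\cdot\sigma y.
\end{equation}
Condition (pos) says that all elements $x/x$, and hence all elements $x\ld x$, are positive.

\begin{lemma}\label{lem:pos}
If $\m A$ satisfies \textup{(pos)}, then for all $a,b,c\in A$:
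\begin{enumerate}
\item $a\in A^+\iff a/a\le a$;
\item $a\le b\iff b/a\in A^+\iff a\cdot\nein b\in A^\sim$;
\item $ac\in A^\sim\iff c\le\nein a\iff c\cdot\sigma a\in A^\sim$.
\end{enumerate}
If moreover $\m A$ is commutative, then it is cyclic.
\end{lemma}

\begin{proof}
If $a$ is positive then $a/a\le(a/a)a\le a$, and the converse holds because $A^+$ is an upset. If $a\le b$ then $a/a\le b/a$, and if $b/a$ is positive then $a\le(b/a)a\le b$. Since $a\cdot\nein b=\nein(b/a)$, this proves~(2). Part~(3) is (2) applied to $a\le\no c$ and to $c\le\nein a$. In the commutative case, $a\le b\iff\nein b\cdot a\in A^\sim\iff a\le\sigma b$, so $\sigma$ is the identity.
\end{proof}

Let $\alpha$ be a permutation of a set $X$. Following~\cite{CR}, for $S\subseteq X^2$ we put
\[
\nein S=\{(y,\alpha x):(x,y)\notin S\},\qquad \no S=\{(x,y):(y,\alpha x)\notin S\}.
\]
With inclusion and composition, this makes the set of all relations on $X$ an ipo-semigroup $\Rel(X,\alpha)$. Indeed, $S_1\circ S_2\subseteq S_3$ and $S_2\circ\nein S_3\subseteq\nein S_1$ both say that there are no $x,y,z$ with $(x,y)\in S_1$, $(y,z)\in S_2$, and $(x,z)\notin S_3$. The diagonal is an identity element, so $S\subseteq T$ if and only if $T/S$ is reflexive. When $\alpha$ is the identity map we obtain the cyclic algebra $\Rel(X)$.

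The next lemma shows that we may work with direct products without changing the notion of representability.

\begin{lemma}\label{lem:products}
Every product $\prod_{i\in I}\Rel(X_i,\alpha_i)$ embeds into some $\Rel(X,\alpha)$ by a map preserving binary unions and intersections. If every $\alpha_i$ is an identity map, then so is $\alpha$.
\end{lemma}

\begin{proof}
We may assume that the sets $X_i$ are nonempty and disjoint. Order $I$ linearly and $I\times\Q$ lexicographically; the latter order is dense. Let $X=\bigcup_i X_i\times\Q$. For $x\in X_i$, let $\alpha(x,r)=(\alpha_ix,r)$ and call $(i,r)$ the level of $(x,r)$. Let $W$ consist of the pairs of points whose levels strictly increase. Send $(S_i)_{i\in I}$ to
\[
W\cup\{((x,r),(y,r)):r\in\Q,\ (x,y)\in S_i\text{ for some }i\}.
\]
Composition is preserved because $W\circ W=W$. The negations are preserved because, for points $u,v$ of different levels, $(u,v)\notin W$ if and only if $(v,\alpha u)\in W$. The rest is clear.
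\end{proof}

\begin{lemma}\label{lem:reflexive}
Let $\m A$ be an ipo-semigroup.
\begin{enumerate}
\item If $\m A$ satisfies \textup{(pos)}, then every homomorphism $\m A\to\Rel(X,\alpha)$ maps positive elements to reflexive relations.
\item If $h\colon\m A\to\Rel(X,\alpha)$ is an embedding, then $\m A$ satisfies \textup{(pos)}, and $a\in A^+$ if and only if $h(a)$ is reflexive.
\item Suppose that $\m A$ satisfies \textup{(pos)} and $h_i\colon\m A\to\Rel(X_i,\alpha_i)$ are homomorphisms such that for each $c\notin A^+$ some $h_i(c)$ is not reflexive. Then they embed $\m A$ into the product.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), Lemma~\ref{lem:pos} gives $h(p)\supseteq h(p)/h(p)$ for positive $p$. For (2), an element with a reflexive image under an embedding is positive, and $h(x/x)$ is reflexive; now apply~(1). For (3), if $a\nleqslant b$ then $b/a\notin A^+$. Hence some $h_i(b)/h_i(a)$ is not reflexive, that is, $h_i(a)\nsubseteq h_i(b)$.
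\end{proof}

\begin{remark}\label{rem:constants}
Constants need no separate treatment. Suppose that $\m A$ has an identity $1$ and $h\colon\m A\to\Rel(X,\alpha)$ is an embedding. Then $h(1)$ is a preorder, $h(1)\circ h(a)\circ h(1)=h(a)$ for all $a$, and $\alpha$ is an automorphism of $h(1)$ because $\sigma1=1$. After identifying the points that are equivalent in this preorder, $\m A$ becomes an algebra of \emph{weakening relations} on a poset, with $1$ represented by the order. This is the setting of~\cite{JS,CR}.

Suppose next that $\m A$ has bounds $\bot,\top$ and $h\colon\m A\to\Rel(X)$ is an embedding. Then $h(\top)$ is a preorder containing every $h(a)$. For each of its equivalence classes $C$, the map $a\mapsto h(a)\cap C^2$ is a homomorphism into $\Rel(C)$ sending $\top$ to $C^2$ and $\bot$ to $\emptyset$. By Lemma~\ref{lem:reflexive}, these maps embed $\m A$ into $\prod_C\Rel(C)$.
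\end{remark}

Our calculations will take place in the set of all upsets of $\m A$, including $\emptyset$, ordered by inclusion and equipped with
\[
UV=\up\{uv:u\in U,\ v\in V\},\qquad\nein U=\{\nein a:a\notin U\},\qquad\no U=\{\no a:a\notin U\}.
\]
We call this structure $\Up(\m A)$. Notice that $\nein U$ is not the pointwise image of $U$; for instance, $\nein(A^+)=A\smallsetminus A^\sim$. On the other hand, $\nein\nein U=\sigma[U]$. For ipo-monoids, the following result is in~\cite{CRpre}.

\begin{lemma}\label{lem:up}
$\Up(\m A)$ is an ipo-semigroup, in which $\up a\ld U=\{c:ac\in U\}$ and $U\cdot\up a=\{c:c/a\in U\}$. If $\m A$ satisfies \textup{(pos)}, then $A^+$ is its identity.
\end{lemma}

\begin{proof}
The product is associative, and the negations are antitone and mutually inverse. The inclusion $UV\subseteq W$ says that $uv\nleqslant w$ for all $u\in U$, $v\in V$, $w\notin W$. Equivalently, $w/v\notin U$ for all $v\in V$ and $w\notin W$. As $\nein(w/v)=v\cdot\nein w$, this says that $V\cdot\nein W\subseteq\nein U$. The two formulas follow from residuation. Under (pos), $A^+U\subseteq U$ by positivity, and $U\subseteq A^+U$ because $(u/u)u\le u$. Likewise $UA^+=U$.
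\end{proof}

\section{Networks and their saturation}

Throughout this section $\m A$ satisfies (pos). Let $\alpha$ be a permutation of a set $X$ such that either all its orbits are infinite, or $\alpha$ is the identity and $\m A$ is cyclic. A \emph{network} on $(X,\alpha)$ assigns to each pair of points a \emph{label} $N(x,y)\in\Up(\m A)$ so that, for all $x,y,z\in X$,
\begin{align*}
&N(x,y)N(y,z)\subseteq N(x,z),\tag{tri}\\
&N(y,\alpha x)=\nein N(x,y),\tag{dual}\\
&A^+\subseteq N(x,x).\tag{ref}
\end{align*}
It is \emph{saturated} if, whenever $ab\in N(x,z)$, there is $y$ with $a\in N(x,y)$ and $b\in N(y,z)$.

Condition (dual) has two consequences. The first is $N(\alpha x,\alpha y)=\sigma[N(x,y)]$. The second, by (rot) in $\Up(\m A)$, is that (tri) holds for $(x,y,z)$ if and only if it holds for the \emph{rotated} triple $(y,z,\alpha x)$.

\begin{lemma}\label{lem:hom}
If $N$ is a saturated network, then $h_N(a)=\{(x,y):a\in N(x,y)\}$ defines a homomorphism $h_N\colon\m A\to\Rel(X,\alpha)$.
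\end{lemma}

\begin{proof}
The map is monotone because labels are upsets, and it preserves products by (tri) and saturation. By (dual), $\nein a\in N(y,\alpha x)$ if and only if $a\notin N(x,y)$. So $h_N$ preserves $\nein$, and therefore also its inverse~$\no$.
\end{proof}

Given a point $u$ and an element $a$, we will add one new point that witnesses all products $ab$ starting at~$u$, together with its orbit. Let $Y$ be the orbit of $u$, and for $y=\alpha^ku$ let $q_y=\up\sigma^ka$. This is well defined by our assumption on $\alpha$, and $q_{\alpha y}=\sigma[q_y]$. Take a disjoint copy $Y'=\{y':y\in Y\}$ of $Y$, with $\alpha(y')=(\alpha y)'$. For $x\in X$ and $y\in Y$ we define
\begin{equation}\label{eq:mixed}
N(x,y')=N(x,y)q_y\qquad\text{and}\qquad N(y',x)=q_y\ld N(y,x).
\end{equation}
For a pair $(x',y')$ of new points there are two natural candidates,
\[
L(x,y)=\big(q_x\ld N(x,y)\big)q_y\qquad\text{and}\qquad R(x,y)=q_x\ld\big(N(x,y)q_y\big).
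\]
We have $L(x,y)\subseteq R(x,y)$, since $(q\ld U)V\subseteq q\ld(UV)$ by residuation. Negation exchanges the two candidates, so in general neither satisfies (dual). We interpolate between them using an arbitrary network $M$ on $Y$:
\begin{equation}\label{eq:median}
N(x',y')=L(x,y)\cup\big(R(x,y)\cap M(x,y)\big).
\end{equation}
We call the result the \emph{extension of $N$ at $(u,a)$ along $M$}.

\begin{lemma}\label{lem:twin}
The extension of a network $N$ at $(u,a)$ along $M$ is a network. If $z\in X$ and $ab\in N(u,z)$, then $a\in N(u,u')$ and $b\in N(u',z)$.
\end{lemma}

\begin{proof}
We check (dual) first. For $x\in X$ and $y\in Y$, the identities~\eqref{eq:neg} in $\Up(\m A)$ give
\[
\nein N(x,y')=q_y\ld N(y,\alpha x)=N(y',\alpha x),\qquad
\nein N(y',x)=N(x,\alpha y)q_{\alpha y}=N(x,\alpha y').
\]
For $x,y\in Y$ they give
\begin{align*}
\nein L(x,y)&=q_y\ld\big(N(y,\alpha x)q_{\alpha x}\big)=R(y,\alpha x),\\
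\nein R(x,y)&=\big(q_y\ld N(y,\alpha x)\big)q_{\alpha x}=L(y,\alpha x).
\end{align*}
Since $\nein$ exchanges unions and intersections, $\nein N(x',y')$ is $R\cap(L\cup M)$ evaluated at $(y,\alpha x)$. As $L\subseteq R$, this equals $L\cup(R\cap M)$ at $(y,\alpha x)$, which is $N(y',\alpha x')$.

For (ref), we have $q_yA^+=A^+q_y\subseteq N(y,y)q_y$. Hence $A^+\subseteq R(y,y)\cap M(y,y)\subseteq N(y',y')$.

By rotation, it suffices to check (tri) for triples of the forms $(x,y,z')$, $(x,y',z')$, and $(x',y',z')$. For the first, $N(x,y)N(y,z)q_z\subseteq N(x,z)q_z$. For the second, $N(y',z')\subseteq R(y,z)$ and
\begin{equation}\label{eq:second}
N(x,y)q_yR(y,z)\subseteq N(x,y)N(y,z)q_z\subseteq N(x,z)q_z.
\end{equation}
For the third we need three inclusions. By~\eqref{eq:second},
\[
q_xR(x,y)R(y,z)\subseteq N(x,y)q_yR(y,z)\subseteq N(x,z)q_z,
\]
so $R(x,y)R(y,z)\subseteq R(x,z)$. Next,
\[
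L(x,y)R(y,z)\subseteq\big(q_x\ld N(x,y)\big)N(y,z)q_z\subseteq\big(q_x\ld N(x,z)\big)q_z=L(x,z).
\]
Finally,
\[
q_xR(x,y)\big(q_y\ld N(y,z)\big)\subseteq N(x,y)q_y\big(q_y\ld N(y,z)\big)\subseteq N(x,z).
\]
Residuating by $q_x$ and multiplying by $q_z$, we get $R(x,y)L(y,z)\subseteq L(x,z)$. Now expand $N(x',y')N(y',z')$ by distributivity. Each term with a factor $L$ lies in $L(x,z)$, and the remaining term lies in $R(x,z)\cap M(x,z)$. This proves (tri).

For the last claim, $a\in\up a\subseteq N(u,u)\cdot\up a=N(u,u')$ and $b\in\up a\ld N(u,z)=N(u',z)$.
\end{proof}

The restriction of $N$ to $Y$ is always available as $M$. Hence the construction can be iterated.

\begin{proposition}\label{prop:saturate}
Every network extends to a saturated one. More generally, let $\mathcal K$ be a class of networks closed under unions of chains, such that for all $N\in\mathcal K$ and all $(u,a)$, some extension of $N$ at $(u,a)$ is in $\mathcal K$. Then every member of $\mathcal K$ extends to a saturated member of $\mathcal K$.
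\end{proposition}

\begin{proof}
Given $N_n$ on $X_n$, well-order $X_n\times A$ and extend at each pair in turn, taking unions at limit stages. Let $N_{n+1}$ be the result. By Lemma~\ref{lem:twin}, it contains all the witnesses required by pairs of points of $X_n$. Thus $\bigcup_nN_n$ is saturated.
\end{proof}

Notice that if $\alpha$ is the identity, it remains the identity in all these extensions.

\section{Representable ipo-semigroups}

It remains to find networks to start from. The following one is an order-theoretic analogue of the repetitive algebra of Hughes and Waschb\"usch~\cite{HW}.

\begin{lemma}\label{lem:seed}
Let $\m A$ satisfy \textup{(pos)} and let $H\supseteq A^+$ be an upset closed under products. With $\alpha i=i+1$, the following is a network on $\Z$:
\[
N_H(i,j)=\begin{cases}\emptyset&\text{if }j<i,\\ \sigma^i[H]&\text{if }j=i,\\ \nein\big(\sigma^i[H]\big)&\text{if }j=i+1,\\ A&\text{if }j\ge i+2.\end{cases}
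\]
\end{lemma}

\begin{proof}
Condition (ref) holds since $\sigma[A^+]=A^+$. Condition (dual) follows from $\nein\emptyset=A$, $\nein A=\emptyset$, and $\nein\nein U=\sigma[U]$. Condition (tri) is trivial for $(i,j,k)$ unless $i\le j\le k\le i+1$. It holds for $(i,i,i)$ because $H$ is closed under products, and the triples $(i,i,i+1)$ and $(i,i+1,i+1)$ arise from this one by rotation.
\end{proof}

For $H=A^+$ the label $N_H(i,j)$ depends only on $j-i$, and we denote it by $\Lambda_{j-i}$. Thus $\Lambda_0=A^+$, $\Lambda_1=A\smallsetminus A^\sim$, and for all integers $k$ and $l$,
\begin{equation}\label{eq:Lambda}
\Lambda_k\Lambda_l\subseteq\Lambda_{k+l}\qquad\text{and}\qquad\Lambda_{1-k}=\nein\Lambda_k.
\end{equation}

\begin{theorem}\label{thm:twisted}
For any ipo-semigroup $\m A$, the following are equivalent:
\begin{enumerate}
\item $\m A$ satisfies \textup{(pos)};
\item $\m A$ embeds into some $\Rel(X,\alpha)$;
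\item $\m A$ is a subreduct of an ipo-monoid.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and extend $N_{A^+}$ to a saturated network $N$. Since $N(0,0)=A^+$, the relation $h_N(c)$ is not reflexive when $c\notin A^+$. So $h_N$ is an embedding by Lemmas~\ref{lem:hom} and~\ref{lem:reflexive}. Condition (2) implies (3) because $\Rel(X,\alpha)$ has an identity, and (3) implies (1) because $1\le x/x$ in every ipo-monoid.
\end{proof}

We now require $\alpha$ to be the identity. Let $\m A$ be cyclic and satisfy (pos). Recall that a \emph{cone} is a subsemigroup $H\supseteq A^+$ that contains exactly one of $a$ and $\nein a$, for each $a\in A$; that is, $a\in H\iff\nein a\notin H$.

\begin{lemma}\label{lem:cones}
A subsemigroup $H$ is a cone if and only if it is disjoint from $A^\sim$ and contains at least one of $a$ and $\nein a$, for each $a$. Every cone is the label of a one-point network.
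\end{lemma}

\begin{proof}
A cone includes $A^+$ and therefore misses $A^\sim$. Conversely, a subsemigroup as described cannot contain both $a$ and $\nein a$, as $a\cdot\nein a\in A^\sim$. It contains each $p\in A^+$ because it omits $\nein p$.

Let $H$ be a cone, $a\in H$, and $a\le b$. Then $a\cdot\nein b\in A^\sim$, so $\nein b\notin H$ and $b\in H$. Thus $H$ is an upset with $HH\subseteq H$, $\nein H=H$, and $A^+\subseteq H$.
\end{proof}

We can now prove our main theorem. As usual, the intersection of the empty family of cones is $A$.

\begin{theorem}\label{thm:main}
An ipo-semigroup $\m A$ is representable if and only if it is cyclic, satisfies \textup{(pos)}, and satisfies the following conditions, which are then equivalent:
\begin{enumerate}
\item $A^+$ is an intersection of cones.
\item Every $c\notin A^\sim$ belongs to a cone.
\item For all $c\notin A^\sim$ and $a_1,\dots,a_n\in A$, there are $b_i\in\{a_i,\nein a_i\}$ such that the subsemigroup generated by $c,b_1,\dots,b_n$ is disjoint from $A^\sim$.
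\end{enumerate}
\end{theorem}

\begin{proof}
Let $\m A$ be cyclic and satisfy (pos). Conditions (1) and (2) are equivalent because a cone contains $c$ if and only if it omits $\nein c$. If $c$ lies in a cone, we obtain (3) by choosing the $b_i$ in that cone. Conversely, assume (3) and let $c\notin A^\sim$. By compactness of $\prod_{a\in A}\{a,\nein a\}$, we can choose $b_a\in\{a,\nein a\}$ for all $a$ simultaneously so that the subsemigroup generated by $c$ and the $b_a$ misses $A^\sim$. It is a cone by Lemma~\ref{lem:cones}.

Suppose that $h\colon\m A\to\Rel(X)$ is an embedding. Then $\m A$ is cyclic. By Lemma~\ref{lem:reflexive}, it satisfies (pos) and $A^+$ is the intersection of the sets $H_x=\{a:(x,x)\in h(a)\}$. Each $H_x$ is a cone.

For the converse, regard each cone $H$ as a network on one point $x$, and extend it to a saturated network $N$ on a set $X_H$. We obtain a homomorphism $h_N\colon\m A\to\Rel(X_H)$ with $(x,x)\notin h_N(c)$ for all $c\notin H$. By (1) and Lemma~\ref{lem:reflexive}, these maps embed $\m A$ into $\prod_H\Rel(X_H)$. Lemma~\ref{lem:products} completes the proof.
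\end{proof}

By Lemma~\ref{lem:pos}, membership in $A^\sim$ is expressed in the cyclic case by the inequality $x\le\nein x\cdot x$. So the contrapositive of (3) is an explicit recursive set of quasi-inequalities, similar to the conditions for right-orderability in~\cite{Co}. No finite set of axioms can replace it.

\begin{corollary}\label{cor:decidable}
Representability of finite ipo-semigroups is decidable, and lies in \textup{NP}. The class of representable ipo-semigroups is not finitely axiomatizable.
\end{corollary}

\begin{proof}
A list of at most $|A|$ cones with intersection $A^+$ is a certificate that can be checked in polynomial time, as can cyclicity and (pos).

For an abelian group $V$, let $\m A_V$ be the group $\Z_2\times V$, ordered by equality, with $\nein x=\no x=d-x$ for $d=(1,0)$. This is an ipo-monoid with $A_V^+=\{(0,0)\}$ and $A_V^\sim=\{d\}$. If $V=\Z_p$ for an odd prime $p$, then $c=(1,1)$ satisfies $c\ne d$ and $pc=d$. So $c$ lies in no cone, and $\m A_V$ is not representable. A nonprincipal ultraproduct of these algebras has the form $\m A_V$ with $V$ torsion-free. Then $V$ has a total group order, and
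\[
\{(0,0)\}\cup(\Z_2\times V_{>0})\qquad\text{and}\qquad\{(0,0)\}\cup(\Z_2\times V_{<0})
\]
are cones with intersection $A_V^+$. Thus the ultraproduct is representable, and the claim follows from \L o\'s's theorem.
\end{proof}

We do not know whether the decision problem is NP-hard. We show next that the obstructions to representability cannot be detected by inequalities.

\begin{proposition}\label{prop:cover}
Let $\m Z$ be the group of integers, ordered by equality, with $\nein k=\no k=1-k$. If $\m A$ is cyclic and satisfies \textup{(pos)}, then $\m A\times\m Z$ is representable.
\end{proposition}

\begin{proof}
The product is cyclic and satisfies (pos), and its set of positive elements is $A^+\times\{0\}$. The set $\{(a,k):k\le0\}$ is a cone, and so is $\{(a,k):a\in\Lambda_k\}$, by~\eqref{eq:Lambda}. Their intersection is $A^+\times\{0\}$.
\end{proof}

The Lindenbaum algebra of cyclic multiplicative linear logic with units~\cite{Ye} is the free cyclic ipo-monoid. We therefore obtain a completeness theorem.

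\begin{corollary}\label{cor:logic}
For terms $s$ and $t$ built from variables by $\cdot$ and $\nein$, the inequality $s\le t$ holds in every $\Rel(X)$ if and only if $s\vdash t$ is derivable in cyclic multiplicative linear logic. The same is true for terms containing $1$, with weakening relations on posets in place of $\Rel(X)$.
\end{corollary}

\begin{proof}
The algebras in question are cyclic ipo-monoids, which gives soundness. If $s\le t$ fails in a cyclic ipo-monoid $\m A$, then it fails in $\m A\times\m Z$, which projects onto $\m A$. Apply Proposition~\ref{prop:cover} and Remark~\ref{rem:constants}.
\end{proof}

Derivability in this logic is NP-complete~\cite{Pe}. Hence so is the validity of inclusions between relational terms built from composition and complement-converse.

\section{Fully distributive involutive semirings}

An involutive semiring is \emph{fully distributive} if its lattice is distributive and its product distributes over binary meets on both sides. Examples include lattice-ordered groups, totally ordered ipo-semigroups, MV-algebras, and Sugihara monoids. A \emph{lattice embedding} into $\Rel(X,\alpha)$ is an embedding that takes $\lor$ to $\cup$ and $\land$ to $\cap$.

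Call an upset \emph{prime} if it is a prime filter, $\emptyset$, or $A$. If all labels of a network $N$ are prime, then $h_N$ preserves joins and meets.

\begin{lemma}\label{lem:prime}
Let $\m A$ be fully distributive and satisfy \textup{(pos)}.
\begin{enumerate}
\item If $U$ is prime, then so are $\nein U$, $\no U$, $\up a\ld U$, and $U\cdot\up a$.
\item If $I$ is a lattice ideal disjoint from $A^+$, then there is a prime upset $H\supseteq A^+$ that is closed under products and disjoint from $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The negations are dual lattice automorphisms, and the maps $c\mapsto ac$ and $c\mapsto c/a=\no(a\cdot\nein c)$ are lattice homomorphisms. So (1) follows from Lemma~\ref{lem:up}.

For (2), $A^+$ is a filter, since $(p\land q)x=px\land qx\ge x$ for positive $p$ and $q$. Choose a prime filter $F\supseteq A^+$ disjoint from $I$, and let
\[
H=\{c:cf\in F\text{ for all }f\in F\}.
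\]
This is an upset that includes $A^+$ and is closed under products and meets. If $c\in H$ then $c\ge c(c\ld c)\in F$, so $H\subseteq F$. Finally, let $c_1,c_2\notin H$, say $c_if_i\notin F$ with $f_i\in F$. Then $(c_1\lor c_2)(f_1\land f_2)\le c_1f_1\lor c_2f_2\notin F$, so $c_1\lor c_2\notin H$.
\end{proof}

\begin{theorem}\label{thm:lattice}
Let $\m A$ be a fully distributive involutive semiring.
\begin{enumerate}
\item $\m A$ has a lattice embedding into some $\Rel(X,\alpha)$ if and only if it satisfies \textup{(pos)}.
\item $\m A$ has a lattice embedding into some $\Rel(X)$ if and only if it is cyclic, satisfies \textup{(pos)}, and for all $x,y\in A$,
\[
\textup{(a)}\quad x\lor\nein x\in A^+,\qquad\qquad\textup{(b)}\quad x\lor(y\cdot\nein y)\in A^+\implies x\in A^+.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{lem:reflexive}, since in $\Rel(X)$ the relation $S\cup\nein S$ is reflexive and $S\circ\nein S$ is irreflexive. For sufficiency, fix $c\notin A^+$. By Lemmas~\ref{lem:products} and~\ref{lem:reflexive}, it is enough to find a saturated network with prime labels in which some $N(x,x)$ omits $c$. We use Proposition~\ref{prop:saturate}. When a network with prime labels is extended at $(u,a)$, the labels~\eqref{eq:mixed} and the upsets $L(x,y)$ and $R(x,y)$ are prime by Lemma~\ref{lem:prime}. So we need only choose a starting network, and at each step an $M$ that makes~\eqref{eq:median} prime.

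(1) Apply Lemma~\ref{lem:prime} to the ideal generated by $c$, and start from the network $N_H$, whose labels are prime. At each step let $M(\alpha^iu,\alpha^ju)$ be $A$ if $j\le i$ and $\emptyset$ otherwise. This is a network, and each label~\eqref{eq:median} is then either $L(x,y)$ or $R(x,y)$.

(2) We claim that every ideal $I$ disjoint from $A^+$ is disjoint from some prime cone. The set $A^\sim$ is an ideal, and by Lemma~\ref{lem:pos} each of its elements is below one of the form $y\cdot\nein y$. By (b), the ideal generated by $I\cup A^\sim$ is disjoint from $A^+$. Apply Lemma~\ref{lem:prime} to this ideal. The resulting $H$ contains $x$ or $\nein x$ for every $x$, by (a), so it is a cone by Lemma~\ref{lem:cones}.

Start from a prime cone omitting $c$. At each step $Y=\{u\}$, and $R=R(u,u)$ is a prime upset including $A^+$. By the claim there is a prime cone $M\subseteq R$; if $R=A$, use the starting cone. Then $L(u,u)=\nein R\subseteq\nein M=M$. So the new label~\eqref{eq:median} is $M$, which is prime.
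\end{proof}

\begin{corollary}\label{cor:chains}
A nontrivial totally ordered ipo-semigroup is representable if and only if it is cyclic, satisfies \textup{(pos)}, and $A^+$ is a cone. In particular, a nontrivial cyclic involutive residuated chain is representable if and only if $1$ covers $\nein1$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main}. Every embedding of a chain is a lattice embedding, so a representable chain satisfies (a) and (b). By (a), one of $x$ and $\nein x$ is positive. If both were, then $x\cdot\nein x$ would be positive and (b) would give $A^+=A$, so $\m A$ would be trivial by Lemma~\ref{lem:pos}. When there is an identity, $A^+=\up1$ is a cone exactly when $x\ge1\iff x>\nein1$ for all $x$.
\end{proof}

For example, a \emph{Sugihara chain} is a chain with an antitone involution $\nein$, in which $xy$ is the factor with the larger value of $|x|=x\lor\nein x$, and $xy=x\land y$ if $|x|=|y|$. Here $x/x=|x|$ and $A^+=\{x:\nein x\le x\}$. So a nontrivial Sugihara chain of any cardinality is representable if and only if $\nein$ has no fixed point. This answers the question of Kramer and Maddux~\cite{KM} about uncountable Sugihara chains, when negation is to be complement-converse.

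\begin{remark}
No finite criterion can replace Theorem~\ref{thm:lattice}(2) for arbitrary distributive involutive semirings. Suppose that the involutive semiring reduct of a relation algebra has a lattice embedding into $\Rel(X)$. Its restrictions as in Remark~\ref{rem:constants} preserve the bounds, hence complement, hence converse. Factoring out the image of $1$, we get a representation in Tarski's sense. The converse holds by Lemma~\ref{lem:products}. Thus the existence of a lattice embedding is in general not finitely axiomatizable~\cite{Mo} and is undecidable for finite algebras~\cite{HH01}.
\end{remark}

\section{Complex algebras of groups}

Let $G$ be a group with identity $e$, and let $d\in G$. The \emph{complex algebra} $\Cm(G,d)$ consists of all subsets of $G$, with inclusion, the elementwise product, and
\[
\nein S=\{g^{-1}d:g\notin S\},\qquad\no S=\{dg^{-1}:g\notin S\}.
\]
The Cayley map $S\mapsto\{(x,y):x^{-1}y\in S\}$ embeds it into $\Rel(G,\alpha)$, where $\alpha x=xd$. The image of $S$ is reflexive exactly when $e\in S$. Since $e\in ST\iff e\in TS$, we call a subset $H$ of $A$ \emph{normal} if $ab\in H$ implies $ba\in H$.

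We will obtain $G$ as the automorphism group of a network. To make this group transitive we need an amalgamation lemma. In the next two results $\m A$ satisfies (pos).

\begin{lemma}\label{lem:amalgam}
Let $N_1$ and $N_2$ be networks on $X_1$ and $X_2$. Suppose that $Z=X_1\cap X_2$ is nonempty and is a union of orbits in each of them, and that the permutations and labels agree on $Z$. Then $N_1$ and $N_2$ have a common extension to a network on $X_1\cup X_2$.
\end{lemma}

\begin{proof}
For $x\in X_1$ and $y\in X_2$ let
\[
K(x,y)=\bigcup_{z\in Z}N_1(x,z)N_2(z,y).
\]
By (tri) and (ref), this is the existing label when $x$ or $y$ is in $Z$. For the other pairs put $N(x,y)=K(x,y)$ and $N(y,\alpha x)=\nein K(x,y)$. Since $K(\alpha x,\alpha y)=\sigma[K(x,y)]=\nein\nein K(x,y)$, condition (dual) holds. A triple that is not contained in $X_1$ or in $X_2$ can be rotated into $X_1\times X_1\times X_2$ or $X_1\times X_2\times X_2$. For such triples, (tri) reads
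\[
N_1(w,x)K(x,y)\subseteq K(w,y)\qquad\text{or}\qquad K(x,y)N_2(y,w)\subseteq K(x,w),
\]
and these follow from (tri) in $N_1$ and $N_2$.
\end{proof}

A network has \emph{type} $(\lambda_k)_{k\in\Z}$ if $N(x,\alpha^kx)=\lambda_k$ for all $x$ and $k$.

\begin{proposition}\label{prop:homogeneous}
Suppose that there is a nonempty network of type $(\lambda_k)$, and that $ac\in\lambda_k$ implies $c\cdot\sigma^ka\in\lambda_k$, for all $a$, $c$, and $k$. Then there is a homomorphism $f\colon\m A\to\Cm(G,d)$, for some $G$ and $d$, with $\{a:e\in f(a)\}=\lambda_0$. We can take $d=e$ if $\alpha$ is the identity, and $G$ abelian if $\m A$ is commutative.
\end{proposition}

\begin{proof}
Consider the networks of type $(\lambda_k)$ that extend the given one. Extend such a network $N$ at $(u,a)$ along its own restriction to $Y$. The hypothesis says that $L(x,y)\subseteq N(x,y)$ for all $x,y\in Y$. Applying $\nein$ shows that also $N(x,y)\subseteq R(x,y)$ for all $x,y\in Y$. Hence $N(x',y')=N(x,y)$, and the type is preserved. By Proposition~\ref{prop:saturate}, each of these networks has a saturated extension of the same type.

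We now follow J\'onsson's construction of homogeneous structures~\cite{Jo}. A \emph{partial automorphism} is a bijection between unions of orbits that preserves labels and commutes with $\alpha$. For any points $x$ and $y$, the map $\alpha^kx\mapsto\alpha^ky$ is one. Given a nonempty partial automorphism $\varphi\colon U\to V$ of a network on $X$, choose an isomorphism $\psi\supseteq\varphi$ from it onto a network on a set $X^*$ with $X^*\cap X=V$. Amalgamate the two by Lemma~\ref{lem:amalgam}. The amalgam has the same type, and $\psi$ is a partial automorphism of it with domain $X$. The range can be enlarged in the same way.

By transfinite iteration we obtain networks on $X_0\subseteq X_1\subseteq\cdots$, with sets $\Phi_n$ of partial automorphisms of $X_n$, such that:
\begin{itemize}
\item the network on $X_n$ is saturated and has type $(\lambda_k)$;
\item $\Phi_n$ contains the map $\alpha^kx\mapsto\alpha^ky$, for all $x,y\in X_n$;
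\item each member of $\Phi_n$ extends to a member of $\Phi_{n+1}$ whose domain and range include $X_n$.
\end{itemize}
The union is a saturated network $N$ whose automorphism group $G$ is transitive.

Fix a point $o$ and $d\in G$ with $do=\alpha o$, taking $d=e$ if $\alpha$ is the identity. Define the monotone map $f(a)=\{g:a\in N(o,go)\}$. By (tri), saturation, and transitivity, $ab\in N(o,ko)$ if and only if there is $g\in G$ with $a\in N(o,go)$ and $b\in N(go,ko)=N(o,g^{-1}ko)$. So $f(ab)=f(a)f(b)$. Also,
\[
N(o,g^{-1}do)=N(go,\alpha o)=\nein N(o,go),
\]
so $f(\nein a)=\nein f(a)$. Clearly $e\in f(a)$ if and only if $a\in\lambda_0$.

Suppose now that $\m A$ is commutative, and hence cyclic. We give a different construction. Consider abelian groups $G$, written additively, with $d\in G$ and a map $\lambda\colon G\to\Up(\m A)$ such that
\begin{equation}\label{eq:abelian}
\lambda(0)=\lambda_0,\qquad\lambda(d-g)=\nein\lambda(g),\qquad\lambda(g)\lambda(h)\subseteq\lambda(g+h).
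\end{equation}
The type provides one on $\Z$ with $d=1$, or on the trivial group if $\alpha$ is the identity. Given $a\in A$, let $q=\up a$ and $q^0=A^+$. Extend $\lambda$ from $G=G\times\{0\}$ to $G\times\Z$ by
\[
\lambda(g,n)=\lambda(g)q^n,\qquad\lambda(g,-n)=q^n\ld\lambda(g)\qquad(n\ge0).
\]
The second condition of~\eqref{eq:abelian} is preserved, by~\eqref{eq:neg} and cyclicity. The third is clear when both new coordinates are nonnegative. The other cases follow by residuation from the following inclusions, where $m,n\ge0$:
\begin{align*}
q^{n+m}\lambda(g,-n)\lambda(h,-m)&\subseteq\lambda(g+h),\\
\lambda(g,n)\lambda(h,-m)&\subseteq\lambda(g+h)q^{n-m}&&\text{if }n\ge m,\\
q^{m-n}\lambda(g,n)\lambda(h,-m)&\subseteq\lambda(g+h)&&\text{if }n\le m.
\end{align*}
Each holds by commutativity and $q^m(q^m\ld U)\subseteq U$. Moreover, if $ab\in\lambda(g)$, then $a\in\lambda(0,1)$ and $b\in\lambda(g,-1)$. Iterating as in Proposition~\ref{prop:saturate}, we reach an abelian group in which every product has such a witness. Then $f(a)=\{g:a\in\lambda(g)\}$ is the required homomorphism.
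\end{proof}

\begin{theorem}\label{thm:groups}
Let $\m A$ be an ipo-semigroup.
\begin{enumerate}
\item $\m A$ embeds into some $\Cm(G,d)$ if and only if it satisfies \textup{(pos)} and $A^+$ is normal.
\item $\m A$ embeds into a product of algebras $\Cm(G,e)$ if and only if it is cyclic, satisfies \textup{(pos)}, and $A^+$ is an intersection of normal cones.
\end{enumerate}
If $\m A$ is commutative, the groups can be chosen abelian.
\end{theorem}

\begin{proof}
For any homomorphism $f\colon\m A\to\Cm(G,d)$, the set $\{a:e\in f(a)\}$ is normal. So necessity follows from Lemmas~\ref{lem:products} and~\ref{lem:reflexive}, as in Theorem~\ref{thm:main}.

For sufficiency in (1), apply Proposition~\ref{prop:homogeneous} to $N_{A^+}$, which has type $(\Lambda_k)$. Its hypothesis is trivial for $k<0$ and $k\ge2$. For $k=0$ it is the normality of $A^+$, and for $k=1$ it is Lemma~\ref{lem:pos}(3). In (2), apply the proposition to the one-point network of each normal cone. In both cases Lemma~\ref{lem:reflexive} shows that we obtain an embedding.
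\end{proof}

\section{Representations of locally integral ipo-semigroups}

An ipo-semigroup is \emph{locally integral}~\cite{GJS} if it satisfies (pos) and $x\ld x=x/x$, and the element $1_x=x/x$ satisfies $x\le1_x$ and $x\ld1_x=1_x$. We need the following results from \cite[Sections~3 and~5]{GJS}. Such an algebra is the disjoint union of subalgebras $\m A_p$, for $p\in A^+$, called its \emph{integral components}, and $A_pA_q\subseteq A_{pq}$. Positive elements are central. The element $p$ is the identity, the top, and the only positive element of $A_p$. The bottom $\nein p$ of $A_p$ is its only element in $A^\sim$. Finally, $\m A$ is idempotent if and only if all its components are Boolean algebras, and in that case it is commutative and cyclic.

\begin{theorem}
Every locally integral ipo-semigroup $\m A$ embeds into the complex algebra $\Cm(G,d)$ of a group. If $\m A$ is nontrivial, then it is representable if and only if all its integral components are nontrivial Boolean algebras.
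\end{theorem}

\begin{proof}
Let $a\in A_p$, $b\in A_q$, and $r=pq$, and suppose that $ab$ is positive. Then $ab=r$ and $a,b\le r$. So $r=ab\le ar\le r$, and likewise $rb=r$. Since $ba\in A_r$, we get $ba=(rb)(ar)=r$. Thus $A^+$ is normal, and Theorem~\ref{thm:groups} applies.

Suppose that $\m A$ is nontrivial and representable. Then it has a cone, so $p\ne\nein p$ for all $p\in A^+$, and every component is nontrivial. For $a\in A_p$, let $c=a\cdot\nein(aa)$. Since $\nein(aa)\le p$, we have $cc\le aa\cdot\nein(aa)\in A^\sim$. So $c$ lies in no cone, and $c\in A^\sim$ by Theorem~\ref{thm:main}. Hence $a\le aa\le ap=a$, and $\m A$ is idempotent.

Conversely, suppose that the components are nontrivial Boolean algebras. Then $\m A$ is commutative, cyclic, and idempotent, and $A^+\cap A^\sim=\emptyset$. Given $c\notin A^\sim$, use Zorn's lemma to extend $\{c\}$ to a maximal subsemigroup $H$ disjoint from $A^\sim$. Assume that $a,\nein a\notin H$. Then the subsemigroup $H\cup\{a\}\cup\{ba:b\in H\}$ meets $A^\sim$. So either $a\in A^\sim$ or $b\le\nein a$ for some $b\in H$. Likewise, either $\nein a\in A^\sim$ or $b'\le a$ for some $b'\in H$. If both first alternatives hold, then $a\in A^+\cap A^\sim$. In the other three cases one of $b$, $b'$, and $b'b$ lies in $H\cap A^\sim$. This contradiction shows that $H$ is a cone, by Lemma~\ref{lem:cones}. So $\m A$ is representable by Theorem~\ref{thm:main}.
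\end{proof}

We close with the smallest integral algebra for which the twist is needed.

\begin{example}
The three-element MV-chain $0<a<1$, with $aa=0$ and $\nein a=a$, has no cone. It does embed into $\Cm(\Z\times\Q,d)$ with $d=(1,0)$. Let
\[
O=\{(n,r):n\ge2\}\cup\{(n,r):n\in\{0,1\},\ r>0\},\qquad S=O\cup\{(1,0)\},\qquad P=S\cup\{(0,0)\}.
\]
Then $O+O=O+S=S+S=O$, the set $P$ is an identity for all three sets, $\nein S=S$, and $\nein P=O$. So $0,a,1$ can be represented by $O,S,P$.

Order the group by $x\le y\iff y-x\in P$, and let $\alpha x=x+d$ and $\beta x=-x$. Then $\beta$ is a self-inverse dual order automorphism with $\alpha\beta\alpha=\beta$. On the three corresponding relations, the third negation $T\mapsto\alpha\circ\beta\circ T^c\circ\beta$ of~\cite{CR} agrees with $\nein$, where $\circ$ is relational composition. Hence this chain is also representable as a quasi relation algebra in the sense of~\cite{CR}.
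\end{example}

\end{document}
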